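\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Lft}{{\leftarrow}}
\newcommand{\Rgt}{{\rightarrow}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\title{Strategyproof Voting Rules on the Weakly Single-Peaked Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all strategyproof voting rules for weakly single-peaked preferences over finitely many alternatives. No further axiom is imposed. The rules decide by binary votes between neighbors on a menu of alternatives, and the menu can shrink only along a chain of coalitions whose members are both indifferent about the change and decisive for it. For efficient, anonymous, or plateau-only rules, the menu is constant and the rule is given by a max-min formula with free parameters that extends Moulin's. This yields a closed form for all strategyproof rules on the interval domain. Moreover, we show that every strategyproof and ex post efficient randomized rule is a lottery over efficient max-min rules.
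\end{abstract}

\section{Introduction}

Many collective decisions amount to picking a point on a scale, such as a tax rate, a meeting time, or a site along a road. For unrestricted preferences, every non-dictatorial voting rule with at least three possible outcomes can be manipulated \citep{Gibb73,Satt75}. On a scale, however, it is natural to assume that preferences are \emph{single-peaked} \citep{Blac48}, and then strategyproofness is both attainable and well understood. \citet{Moul80} showed that the strategyproof rules that depend only on the voters' peaks $p_i$ are those of the form
\begin{equation}\label{eq:moulin}
\max_{S\subseteq N}\ \min\bigl(\{a_S\}\cup\{p_i\colon i\in S\}\bigr),
\end{equation}
where the $a_S$ are fixed alternatives.

Single-peakedness leaves little room for ties. Yet a voter may be happy with any of several meeting times, may find all distant sites equally useless, or may not care at all. \emph{Weakly single-peaked} preferences allow for this by requiring only that alternatives do not get better as one moves away from an ideal point. Ties change the theory considerably. A rule can now make use of everything an indifferent voter reports, and it can pass her power on to other voters. As a result, even unanimous strategyproof rules need not depend only on the voters' favorite alternatives.

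Previous characterizations therefore rely on additional assumptions. \citet{Berg98} considers rules that depend only on the sets of favorite alternatives, and she describes them through tie-breaking functions that must themselves be strategyproof. \citet{Lede25} obtains explicit rules for such interval ballots by strengthening strategyproofness to robustness and adding variable-electorate axioms. He points out that a closed-form characterization of strategyproofness for weakly single-peaked preferences is missing. This is the problem we address.

\paragraph{Contribution.} Our main result is that a voting rule is strategyproof if and only if it is a \emph{hierarchical rule} (Theorem~\ref{thm:main}). Such a rule offers a menu of alternatives and holds a binary vote between every two neighbors on the menu. The votes are nested, so they all point towards one alternative, which wins. The new ingredient is that the menu may depend on the profile, but only in a rigid way. An alternative is removed when a designated coalition submits designated reports. Every member of this coalition must be indifferent between the alternative and its neighbors, and must be able to dictate the votes between them when the other members keep their reports. Moreover, the coalitions that act at any one profile form a chain. The theorem assumes neither unanimity nor anonymity nor any restriction on the range or on the information used. It holds for every domain between the strict single-peaked and the weakly single-peaked one.

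We then study the rules whose menu is constant. These are exactly the \emph{max-min rules}, which are given by a formula in the style of \eqref{eq:moulin} whose parameters can be chosen without any constraint. Every strategyproof rule that is efficient, anonymous, or depends only on the favorite alternatives is of this kind (Theorem~\ref{thm:maxmin}). On the interval domain, the formula takes a particularly simple shape and describes all strategyproof rules (Corollary~\ref{cor:interval}).

Finally, we show that the strategyproof and ex post efficient randomized rules are exactly the lotteries over efficient max-min rules (Theorem~\ref{thm:random}). In contrast to the case of strict preferences, efficiency cannot be weakened to unanimity here.

\paragraph{Related work.} For single-peaked preferences, \citet{BGS93} and \citet{BaJa94} removed Moulin's assumption that only the peaks matter, and the latter paper also treats ranges with gaps. We borrow two ideas from this literature: the description of a rule by nested committees \citep{BGS93}, and the analysis of the outcomes that remain attainable when some reports are fixed \citep{BaPe90,BaJa94}. Strategyproof rules with two outcomes and arbitrary ties were characterized by \citet{BBM12}. Our binary votes are the functional form that \citet{BRR22} give for them.

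Several papers add particular ties to the single-peaked model. \citet{Moul84}, \citet{Berg98}, and \citet{BeMo09} allow a plateau of favorite alternatives. \citet{Cant04} allows an outside option and assumes efficiency. \citet{DPP26} allow complete indifference and characterize the onto rules that satisfy a stronger, pairwise notion of strategyproofness. They also give an example in which an indifferent dictator leaves another voter a choice between the two extremes, to illustrate why strategyproofness alone is hard to characterize. Theorem~\ref{thm:main} identifies the general form of this phenomenon. Unlike most of these papers, we work with finitely many alternatives.

For strict single-peaked preferences, the unanimous and strategyproof randomized rules were characterized by \citet{EPS02}, and they are lotteries over deterministic ones \citep{PRSS14,PyUn15}. Decomposing a rule into its quantiles, as we do in the last step of the proof of Theorem~\ref{thm:random}, is a known device from this setting. \citet{RoSa21} provide a class of strategyproof randomized rules for weak preferences.

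\section{The Model}

Let $N$ be a finite non-empty set of voters and $A=\{1,\dots,m\}$ a set of $m\geq2$ alternatives, ordered from left to right. We write $[a,b]=\{x\in A\colon a\le x\le b\}$. A \emph{preference relation} $\succsim$ is a complete and transitive relation on $A$. For $a<b$, we say that it \emph{rises} on $(a,b)$ if $b\succ a$ and \emph{falls} on $(a,b)$ if $a\succ b$.

A relation is \emph{weakly single-peaked} if $b\succsim a$ or $b\succsim c$ whenever $a<b<c$. Equivalently, all its upper contour sets $\{y\colon y\succsim x\}$ are intervals. If such a relation falls on $(a,b)$, then it weakly prefers $b$ to every alternative right of $b$, and it rises on no pair $(a',b')$ with $b\le a'$. It is \emph{single-plateaued} if it rises on every $(a,b)$ with $a$ left of its favorite alternatives and $b$ not right of them, and falls in the symmetric case. Let $\mathcal W$ be the set of all weakly single-peaked relations and $\mathcal P\subseteq\mathcal W$ the set of those without ties, which we call \emph{strict}. The strict relations with peak $1$ and peak $m$ are denoted by $\Lft$ and $\Rgt$.

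Throughout, we fix a domain $\D$ with $\mathcal P\subseteq\D\subseteq\mathcal W$. A \emph{profile} $R\in\D^N$ specifies a relation $R_i$ for every voter, and a \emph{voting rule} is a function $f\colon\D^N\to A$. Two profiles are \emph{$i$-variants} if they agree on all voters other than $i$.

A \emph{partial profile} $\sigma$ specifies relations $\sigma_i\in\D$ only for the voters in a set $N_\sigma\subseteq N$. We write $\sigma\subseteq\tau$ if $\tau$ extends $\sigma$. Further, $\sigma-i$ arises from $\sigma$ by dropping voter $i$, $(\sigma,i{:}\succsim)$ arises by adding her with the report $\succsim$, and $\sigma[\succsim]$ is the profile extending $\sigma$ in which all remaining voters report $\succsim$.

\subsection{Axioms}

\paragraph{Strategyproofness.} A rule $f$ is \emph{strategyproof} if $R_i$ weakly prefers $f(R)$ to $f(R')$ for all voters $i$ and all $i$-variants $R,R'$. It is \emph{group strategyproof} if no non-empty set of voters can change their reports so that each of them is strictly better off.

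\paragraph{Efficiency.} An alternative is \emph{dominated} if another one is weakly preferred by all voters and strictly preferred by some. A rule is \emph{efficient} if it never chooses a dominated alternative.

\paragraph{Anonymity and plateau-onlyness.} A rule is \emph{anonymous} if permuting the voters never changes the outcome. It is \emph{plateau-only} if the outcome depends only on each voter's set of favorite alternatives.

\subsection{Hierarchical Rules}

Hierarchical rules combine binary votes, which we call duels, with a system of menus.

\paragraph{Duels.} A \emph{duel} on a pair $a<b$ is given by a set $\C_{ab}$ of partial profiles, called \emph{clauses}, none of whose relations falls on $(a,b)$. We say that $b$ \emph{beats} $a$ at $R$ if there is a clause $\tau\in\C_{ab}$ such that every voter $i\in N_\tau$ reports $\tau_i$ or strictly prefers $b$ to $a$. Otherwise, $a$ beats $b$. For strict preferences, clauses are simply winning coalitions. The definition immediately gives the following property.
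\begin{enumerate}[label=(D)]
\item Suppose that $b$ beats $a$ at $Q$. If, for every voter $i$ with $Q_i\ne R_i$, the relation $Q_i$ falls on $(a,b)$ or the relation $R_i$ rises on $(a,b)$, then $b$ beats $a$ at $R$.
\end{enumerate}
A voter $i\in N_\sigma$ \emph{controls} a duel at $\sigma$ if, at every profile extending $\sigma-i$ in which she strictly prefers one of its two alternatives, that alternative wins the duel.

\paragraph{Hierarchies.} A \emph{menu} is a set $M\subseteq A$ that contains $1$ and $m$, and its \emph{edges} are the pairs $(a,b)$ of consecutive elements. A \emph{hierarchy} is a set $\mathcal H$ of partial profiles, together with a menu $M_\sigma$ for every $\sigma\in\mathcal H$, such that
\begin{enumerate}[label=(\roman*)]
\item $\mathcal H$ contains the empty partial profile $\emptyset$,
\item if two members are contained in a common profile, then one contains the other, and
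\item $M_\tau\subsetneq M_\sigma$ for all members $\sigma\subsetneq\tau$.
\end{enumerate}
Thus $\mathcal H$ is a tree with root $\emptyset$, and each profile follows one path in it. For a partial or full profile $\rho$, let $M(\rho)$ be the menu of the largest member contained in $\rho$.

\begin{definition}[Hierarchical rules]\label{def:hier}
Consider a hierarchy and a duel for every pair of alternatives that satisfy the following two conditions.
\begin{enumerate}[label=(H\arabic*)]
\item If $a<b<c$ are consecutive in $M(R)$ and $c$ beats $b$ at $R$, then $b$ beats $a$ at $R$.
\item Let $\sigma\in\mathcal H$, $i\in N_\sigma$, and $c\in M(\sigma-i)\setminus M(\sigma)$, and let $a<b$ be the neighbors of $c$ in $M(\sigma-i)$. Then $\sigma_i$ is indifferent between $a$, $c$, and $b$, and voter $i$ controls the duels on $(a,c)$ and $(c,b)$ at $\sigma$.
\end{enumerate}
The corresponding \emph{hierarchical rule} is
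\[
f(R)=\max\bigl(\{1\}\cup\{b\colon (a,b)\text{ is an edge of }M(R)\text{ and $b$ beats $a$ at }R\}\bigr).
\]
\end{definition}

By (H1), it holds for every edge $(a,b)$ of $M(R)$ that
\begin{equation}\label{eq:edge}
f(R)\ge b\quad\iff\quad b\text{ beats }a\text{ at }R.
\end{equation}

\begin{example}\label{ex:hier}
Let $m=3$, $\D=\mathcal W$, and $N=\{i,j,k\}$. Among $i$ and $j$, consider those who are not completely indifferent, and choose the left-most alternative that is a favorite of one of them. If both are completely indifferent, choose $3$ if $k$ strictly prefers $3$ to $1$, and choose $1$ otherwise. The hierarchy consists of $\emptyset$, with menu $\{1,2,3\}$, and the partial profile in which $i$ and $j$ are completely indifferent, with menu $\{1,3\}$. Neither $i$ nor $j$ is a dictator, but each becomes one when the other is indifferent, as (H2) requires.
\end{example}

\subsection{Max-Min Rules}

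Fix a menu $M$ and let $x\in M$. Among the edges of $M$ inside $[1,x]$, take the right-most one on which $\succsim$ rises and denote its right end by $\up(\succsim,x)$. Define $\down(\succsim,x)$ in the same way for the edges on which $\succsim$ falls. Both values are $1$ if there is no such edge. In particular, $\up(\succsim,x)$ is the left-most best alternative of $\succsim$ in $M\cap[1,x]$.

\begin{definition}[Max-min rules]
A rule $f$ is a \emph{max-min rule} with menu $M$ if there is a non-empty set $\mathcal T\subseteq\D^N\times M$ such that $f(R)=\max_{(Q,x)\in\mathcal T}t_{Q,x}(R)$ for all $R$, where
\[
t_{Q,x}(R)=\min\Bigl(\{x\}\cup\bigl\{\max\bigl(\down(Q_i,x),\up(R_i,x)\bigr)\colon i\in N,\ R_i\ne Q_i\bigr\}\Bigr).
\]
\end{definition}

One may read a pair $(Q,x)$ as a precedent, which says that the outcome at $Q$ is at least $x$. The term $t_{Q,x}(R)$ is what this precedent forces at $R$. If $M=A$, the voters in $S$ report $\Rgt$ in $Q$, and all others report $\Lft$, then $t_{Q,x}(R)=\min(\{x\}\cup\{p_i\colon i\in S\})$ for every strict profile $R$ with peaks $p_i$. These are the terms of \eqref{eq:moulin}.

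\section{Results}

We characterize all strategyproof rules in Section~\ref{sec:all}, turn to max-min rules in Section~\ref{sec:maxmin}, and allow for randomization in Section~\ref{sec:random}.

\subsection{A Characterization of Hierarchical Rules}\label{sec:all}

We sketch the proof of our main result here and give it in full in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
A voting rule on $\D^N$ is strategyproof if and only if it is a hierarchical rule. If all relations in $\D$ are single-plateaued, this remains true when \emph{(H1)} is replaced by the requirement that $\C_{bc}\subseteq\C_{ab}$ for all $a<b<c$.
\end{theorem}

\begin{proof}[Proof Sketch]
$(\impliedby)$ Fix the reports of all voters but $i$. The duels that $i$ can influence form one segment of the menu, and the outcome always lies in this segment. By (H2), her report can only remove alternatives from parts of the segment on which she is indifferent. Every edge on which she has a strict preference therefore survives, and its duel goes her way. Hence she obtains a best alternative of the segment.

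$(\implies)$ Let $f$ be strategyproof. We fix reports one by one and follow the set of outcomes that remain attainable. The key lemma considers a report that opens a new gap in this set. It shows that the voter is indifferent across the gap and that she could have enforced any previously attainable alternative in it, whatever the remaining voters do. Two voters cannot both have such power. Consequently, the minimal partial profiles that open gaps form a hierarchy, which defines the menus. It remains to show that the decisions on a given edge, which are taken under many different menus, stem from a single duel. For this, we connect two profiles through a third one in which every voter who changes her report is moved to $\Lft$ or $\Rgt$.
\end{proof}

\begin{remark}
If no relation in $\D$ is indifferent between three alternatives, (H2) forces $\mathcal H=\{\emptyset\}$. We then recover the classical description by nested committees on a fixed menu. For single-plateaued preferences, the nestedness condition is still the classical inclusion, so (H2) is the only new constraint.
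\end{remark}

\begin{remark}
Unlike max-min rules, hierarchical rules have parameters that are subject to constraints. No formula that takes arbitrary maxima of terms can describe all strategyproof rules, because this class is not closed under maxima. For instance, let one voter choose between $1$ and $3$, and take the maximum with the constant rule $2$. With the preference $2\succ3\succ1$, she obtains $3$, although she could obtain $2$.
\end{remark}

The key lemma also shows that coalitions have no additional scope for manipulation (see \citealp{BBM10} for general conditions of this kind). The proof is in Appendix~\ref{app:group}.

\begin{corollary}\label{cor:group}
Every strategyproof rule on $\D^N$ is group strategyproof.
\end{corollary}

\subsection{Characterization of Max-Min Rules}\label{sec:maxmin}

Each of three standard axioms reduces the hierarchy to its root, and in this case we obtain a closed form.

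\begin{theorem}\label{thm:maxmin}
The max-min rules are exactly the hierarchical rules that can be defined with $\mathcal H=\{\emptyset\}$. In particular, they are strategyproof. Conversely, every strategyproof rule that is efficient, anonymous, or plateau-only is a max-min rule, and in the first and last case its menu can be taken to be $A$.
\end{theorem}

\begin{proof}
Call $f$ \emph{$M$-monotone} if it takes values in the menu $M$ and the following holds for every edge $(a,b)$ of $M$ and all $i$-variants $R,R'$: if $f(R)\ge b$, and $R_i$ falls or $R_i'$ rises on $(a,b)$, then $f(R')\ge b$.
\medskip

\emph{Step 1: The hierarchical rules with the single menu $M$ are the $M$-monotone rules.} One inclusion follows from (D) and \eqref{eq:edge}. For the other, let $f$ be $M$-monotone and $(a,b)$ an edge of $M$. From every profile $Q$ with $f(Q)\ge b$, form a clause by dropping the voters who fall on $(a,b)$. Changing one report at a time shows that $b$ beats $a$ at $R$ if and only if $f(R)\ge b$. Hence (H1) holds, and (H2) is void.
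\medskip

\emph{Step 2: The $M$-monotone rules are the max-min rules with menu $M$.} Let $(a,b)$ be an edge of $M$. By definition, $t_{Q,x}(R)\ge b$ if and only if $x\ge b$ and every voter $i$ with $R_i\ne Q_i$ has an edge inside $[a,x]$ on which $Q_i$ falls or $R_i$ rises. Suppose that this holds and that $R'$ is an $i$-variant of $R$. If $R_i'$ rises on $(a,b)$, the condition still holds at $R'$. If $R_i$ falls on $(a,b)$, then it rises on no edge inside $[a,x]$. So $Q_i$ falls on such an edge, whether or not $R_i=Q_i$, and the condition again holds at $R'$. Thus every term is $M$-monotone, and so is every maximum of terms.

Conversely, let $f$ be $M$-monotone and put $\mathcal T=\{(Q,f(Q))\colon Q\in\D^N\}$. Since $t_{R,f(R)}(R)=f(R)$, it suffices to prove that $f(R)\ge t_{Q,x}(R)$ whenever $x=f(Q)$. Suppose that $t_{Q,x}(R)=b>1$, and let $(a,b)$ be the edge ending in $b$. Assign to every voter $i$ with $R_i\ne Q_i$ an edge inside $[a,x]$ on which $Q_i$ falls or $R_i$ rises. Starting from $Q$, go through the edges inside $[a,x]$ from right to left, and at each edge switch the voters assigned to it from $Q_i$ to $R_i$. By monotonicity, the outcome never drops below the right end of the current edge. Hence $f(R)\ge b$.
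\medskip

\emph{Step 3: The three axioms.} Let $f$ be strategyproof. In the hierarchy constructed in Appendix~\ref{app:derive}, every member $\sigma\neq\emptyset$ has the following properties by Lemmas~\ref{lem:basic} and~\ref{lem:gap}. There are alternatives $a<c<b$ between which all voters in $N_\sigma$ are indifferent. Each $i\in N_\sigma$ can enforce $a$ or $b$ at every profile extending $\sigma-i$ by reporting a strict relation with that peak. Finally, $N_\sigma\ne N$, and there are two strict relations with peak $c$ that lead to $a$ and to $b$, respectively, when all voters outside $N_\sigma$ report them.

The last property contradicts plateau-onlyness. It also contradicts efficiency, since $c$ dominates $a$ at the first of the two profiles. For anonymity, extend $\sigma-i$ so that $i$ has peak $a$ and some voter outside $N_\sigma$ has peak $b$. Exchanging their reports changes the outcome from $a$ to $b$. So $\mathcal H=\{\emptyset\}$ in all three cases.

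The menu $M_\emptyset$ omits only the alternatives in gaps of the range of $f$. An efficient rule has range $A$. A plateau-only rule has no gaps in its range, since by Lemma~\ref{lem:basic} the two neighbors of a missing alternative $c$ would be chosen at two profiles in which all voters have peak $c$.
\end{proof}

We next consider the interval domain. Let $\Lambda$ be the set of non-empty intervals of $A$. Following \citet{Lede25}, we call a rule $f\colon\Lambda^N\to A$ strategyproof if it is strategyproof as a plateau-only rule on $\mathcal W^N$.

\begin{corollary}\label{cor:interval}
A rule $f\colon\Lambda^N\to A$ is strategyproof if and only if
\[
f(I)=\max_{(x,S,J)\in\mathcal T}\ \min\bigl(\{x\}\cup\{\min I_i\colon i\in S,\ I_i\neq J_i\}\bigr)\qquad\text{for all }I\in\Lambda^N,
\]
where $\mathcal T$ is a non-empty set of triples $(x,S,J)$ with $x\in A$, $S\subseteq N$, $J\in\Lambda^S$, and $x\le\max J_i$ for all $i\in S$.
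\end{corollary}

\begin{proof}
By Theorem~\ref{thm:maxmin} and its proof, $f$ is strategyproof if and only if it is $A$-monotone on $\mathcal W^N$. Some relation with favorite alternatives $I_i$ rises on $(k,k+1)$ if and only if $\min I_i>k$, and some such relation falls there if and only if $\max I_i\le k$. Hence $A$-monotonicity says that, for all $i$-variants $I,I'$ and all $k\in[1,m-1]$,
\begin{equation}\label{eq:int}
f(I)>k\ \text{ and }\ (\max I_i\le k\ \text{ or }\ \min I_i'>k)\quad\implies\quad f(I')>k.
\end{equation}

Suppose that the term of $(x,S,J)$ exceeds $k$ at $I$. If $\min I_i'>k$, it also exceeds $k$ at $I'$. If $\max I_i\le k$, then $I_i\ne J_i$ and $\min I_i\le k$ would hold if $i$ were in $S$, so $i\notin S$ and her report is irrelevant. Thus all terms, and hence their maxima, satisfy \eqref{eq:int}.

Conversely, assume \eqref{eq:int}. For each $J\in\Lambda^N$, put into $\mathcal T$ the triple consisting of $x=f(J)$, $S=\{i\colon\max J_i\ge x\}$, and the restriction of $J$ to $S$. Its term equals $f(J)$ at $J$. Suppose that it equals $y>1$ at $I$. Starting from $J$, switch the voters outside $S$ to their reports in $I$. By \eqref{eq:int} with $k=x-1$, the outcome stays at least $x$. Then switch the voters in $S$ with $I_i\ne J_i$. By \eqref{eq:int} with $k=y-1$, we obtain $f(I)\ge y$.
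\end{proof}

\begin{remark}
The median rule has an efficient, anonymous, and strategyproof extension to $\mathcal W$. For odd $|N|$, let $\mu$ be the median of the voters' left-most favorite alternatives, and choose the largest $y\ge\mu$ such that no voter falls on an edge of $A$ inside $[\mu,y]$.

This rule is efficient. If $y<m$, some voter falls on $(y,y+1)$ and so prefers $y$ to everything right of it. A median voter prefers $y$ to everything left of $\mu$, and all voters weakly prefer $y$ to the rest of $[\mu,y]$. To check $A$-monotonicity, suppose that the outcome exceeds $k$. If a voter falls on $(k,k+1)$, then $\mu>k$, and this stays true whatever she reports. If a voter switches to a relation that rises on $(k,k+1)$, then $\min(\mu,k+1)$ does not decrease, and her new relation falls on no edge inside $[1,k+1]$. In both cases, the outcome still exceeds $k$.
\end{remark}

\subsection{Characterization of Efficient Randomized Rules}\label{sec:random}

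A \emph{randomized rule} $F$ maps every profile $R\in\D^N$ to a lottery $F(R)$ over $A$. It is \emph{strategyproof} if no voter can increase the probability of an upper contour set of her true relation by misreporting. It is \emph{ex post efficient} if dominated alternatives always receive probability $0$.

\begin{theorem}\label{thm:random}
A randomized rule on $\D^N$ is strategyproof and ex post efficient if and only if it is a lottery over efficient max-min rules.
\end{theorem}

\begin{proof}[Proof Sketch]
The counterpart of having no gaps is that the voters outside a partial profile can maximize the probabilities of $[1,b]$ and $[a,m]$ simultaneously whenever $a\le b$. Fixing a strict report preserves this property. With efficiency, an induction extends it to all partial profiles. It follows that every quantile of $F$ is an $A$-monotone rule, and $F$ is the average of its quantiles. The full proof is in Appendix~\ref{app:random}.
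\end{proof}

\begin{remark}
Efficiency cannot be weakened to unanimity, which demands that a common unique favorite is chosen with certainty. Let $m=4$, $\D=\mathcal W$, and $N=\{i,j,k\}$. Choose the left-most favorite of $i$ unless she is completely indifferent. In that case, refine the relations of $j$ and $k$ to relations in $\mathcal P$ in a fixed way, and start with probability $\frac12$ on each of $1$ and $2$. Move $\frac12$ from $1$ to $3$ if $j$ prefers $3$ to $1$. Move $\frac12$ from $2$ to $3$ if $k$ prefers $3$ to $2$. Move $\frac12$ from $3$ to $4$ if $j$ or $k$ prefers $4$ to $3$, which is feasible because this voter has triggered her own move to $3$. Voter $i$ always gets a favorite, and each move is a strategyproof binary vote. So the rule is unanimous and strategyproof.

Suppose that it is a lottery over strategyproof rules, and let $i$ be completely indifferent. By Lemma~\ref{lem:basic}(1), a component chooses a common peak of $j$ and $k$ exactly if that peak is attainable. Hence each of $1$, $2$, and $4$ is attainable with probability $\frac12$. The reports $(\Lft,\Lft)$ show that every component can attain $1$ or $2$, so none can attain both. But a component that cannot attain $4$ must choose $2$ at $(\Rgt,\Lft)$ and $1$ at $(\Lft,\Rgt)$, a contradiction.
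\end{remark}

\section{Conclusion}

We have described all strategyproof voting rules for weakly single-peaked preferences. Ties enlarge the classical family in two ways. Binary votes may depend on the full reports of indifferent voters, and a chain of indifferent, decisive coalitions may shrink the menu. Efficiency, anonymity, and plateau-onlyness each exclude the second possibility, and the remaining rules are given by a max-min formula. Under ex post efficiency, randomization adds only lotteries over these rules.

Several questions remain. Our proofs use that there are finitely many alternatives, and on a continuum one would need to replace neighbors by limits. It would also be interesting to pass from the line to trees, where removing a branching vertex leaves alternatives on which preferences are unrestricted. Finally, we do not know how to describe the strategyproof randomized rules that fail ex post efficiency.

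\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We show in Appendix~\ref{app:suff} that hierarchical rules are strategyproof and in Appendix~\ref{app:derive} that there are no other strategyproof rules.

\subsection{Strategyproofness of Hierarchical Rules}\label{app:suff}

\begin{lemma}\label{lem:suff}
Every hierarchical rule is strategyproof.
\end{lemma}

\begin{proof}
Fix a voter $i$ and the reports of all others. Let $R$ range over the resulting profiles, and put $M^*=M(R-i)$. Let $\sigma$ be the largest member of $\mathcal H$ contained in $R$. If $i\notin N_\sigma$, then $M(R)=M^*$. Otherwise, $M^*=M(\sigma-i)$ and $M(R)=M(\sigma)$. In either case, $M(R)\subseteq M^*$, and (H2) gives the following for every $c\in M^*\setminus M(R)$: the relation $R_i$ is indifferent on both edges of $M^*$ at $c$, and $i$ controls both duels. In particular, $M(R)=M^*$ if $R_i$ is strict.

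Let $u$ and $w$ be the outcomes when $i$ reports $\Lft$ and $\Rgt$. By \eqref{eq:edge} and (D), the following holds for every edge $(a,b)$ of $M^*$.
\begin{itemize}
\item If $b\le u$, then $b$ beats $a$ for every report of $i$.
\item If $a\ge w$, then $a$ beats $b$ for every report of $i$.
\item If $u\le a<b\le w$, then whichever of the two alternatives $i$ strictly prefers wins.
\end{itemize}
No edge is of both the first and the second kind, so $u\le w$. Only duels of the third kind can be controlled by $i$, so all alternatives in $M^*\setminus M(R)$ lie strictly between $u$ and $w$. The edges of the first two kinds are thus edges of $M(R)$, and \eqref{eq:edge} yields $f(R)\in M^*\cap[u,w]$ for every report.

It remains to show that $x=f(R)$ is a best element of $M^*\cap[u,w]$ for $R_i$. Suppose that an element $y>x$ is strictly better. Then $R_i$ rises on an edge $(a,b)$ of $M^*$ inside $[x,y]$. Since $i$ is not indifferent on this edge, both of its ends belong to $M(R)$. It is of the third kind, so $b$ beats $a$ and $f(R)\ge b>x$, a contradiction. The case $y<x$ is symmetric.
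\end{proof}

\subsection{Derivation of Menus and Duels}\label{app:derive}

From now on, let $f$ be a strategyproof rule. For a partial profile $\sigma$, let $B(\sigma)=\{f(R)\colon R\supseteq\sigma\}$ be the set of attainable outcomes. It shrinks as $\sigma$ grows. We say that $\sigma$ \emph{skips} $c$ if $c\notin B(\sigma)$ and $\min B(\sigma)<c<\max B(\sigma)$. In this case, $N_\sigma\ne N$. We denote by $\succ_c^\ell$ the strict relation with peak $c$ that ranks all alternatives left of $c$ above all alternatives right of $c$, and by $\succ_c^r$ the one that does the opposite.

\begin{lemma}\label{lem:basic}
Let $\sigma$ be a partial profile and ${\succ}\in\mathcal P$.
\begin{enumerate}[label=(\arabic*)]
\item The outcome $f(\sigma[\succ])$ is the $\succ$-best element of $B(\sigma)$. In particular, if $\sigma$ skips $c$ and $a<b$ are the neighbors of $c$ in $B(\sigma)$, then $f(\sigma[\succ_c^\ell])=a$ and $f(\sigma[\succ_c^r])=b$.
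\item Changing a report to $\Lft$ never moves the outcome to the right, and changing it to $\Rgt$ never moves the outcome to the left.
\item For $i\notin N_\sigma$, the set $B(\sigma,i{:}\succ)$ consists of consecutive elements of $B(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start from an extension of $\sigma$ at which the $\succ$-best element of $B(\sigma)$ is chosen, and switch the voters outside $N_\sigma$ to $\succ$ one at a time. By strategyproofness, the outcome never changes. Claim (2) is strategyproofness for the relations $\Lft$ and $\Rgt$.

For (3), suppose that $\tau=(\sigma,i{:}\succ)$ skips some $c\in B(\sigma)$, and let $a<b$ be the neighbors of $c$ in $B(\tau)$. By (1), the outcome at $\tau[\succ_c^\ell]$ is $a$, whereas $i$ obtains $c$ by also reporting $\succ_c^\ell$. Hence $a\succ c$. Symmetrically, $b\succ c$, which contradicts single-peakedness.
\end{proof}

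The next lemma is the core of the proof. It shows that only an indifferent local dictator can open a gap.

\begin{lemma}\label{lem:gap}
Let $i\in N_\sigma$ and suppose that $\sigma$ skips an alternative $c\in B(\sigma-i)$. Let $a<b$ be the neighbors of $c$ in $B(\sigma)$, and put $Z=B(\sigma-i)\cap[a,b]$.
\begin{enumerate}[label=(\arabic*)]
\item If $R\supseteq\sigma-i$ and $R_i$ is strict with peak $x\in Z$, then $f(R)=x$.
\item The relation $\sigma_i$ is indifferent between all alternatives in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=(\sigma-i,i{:}\Lft)$. As $f(\sigma[\succ_c^\ell])=a$, Lemma~\ref{lem:basic}(2) gives $f(\tau[\succ_c^\ell])\le a$. By Lemma~\ref{lem:basic}(1), $B(\tau)$ therefore contains an alternative weakly left of $a$ and none in $[a+1,c]$. Since $c\in B(\sigma-i)$, Lemma~\ref{lem:basic}(3) shows that it contains none right of $c$ either. So, given $\sigma-i$, the report $\Lft$ leads to an outcome weakly left of $a$, whatever the voters outside $N_\sigma$ report. Symmetrically, $\Rgt$ always leads to an outcome weakly right of $b$.

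Now let all voters outside $N_\sigma$ report the same strict relation. By repeated use of Lemma~\ref{lem:basic}(3), the outcomes that $i$ can attain are consecutive elements of $B(\sigma-i)$. By the first paragraph, they include all of $Z$. Thus, if $i$ reports a strict relation with peak $x\in Z$, the outcome is $x$ both when the voters outside $N_\sigma$ all report $\Lft$ and when they all report $\Rgt$. By Lemma~\ref{lem:basic}(2), the outcome for any other reports lies between these two. This proves (1).

At $\sigma[\succ_c^\ell]$, the outcome is $a$ although $i$ can attain all of $Z$. So $\sigma_i$ weakly prefers $a$ to every element of $Z$, and symmetrically the same holds for $b$. Since every element of $Z$ is at least as good as $a$ or $b$, claim (2) follows.
\end{proof}

We now define the menus. Let $M(\sigma)$ be the set of alternatives that are skipped by no $\tau\subseteq\sigma$. It contains $1$ and $m$, and it shrinks as $\sigma$ grows. Call $\sigma$ \emph{critical} if it skips an alternative $c$ that is skipped by no $\tau\subsetneq\sigma$. Then $c\in B(\sigma-i)$ for every $i\in N_\sigma$, so Lemma~\ref{lem:gap} applies to all these voters. Let $\mathcal H$ consist of $\emptyset$ and all critical partial profiles, and put $M_\sigma=M(\sigma)$ for $\sigma\in\mathcal H$.

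\begin{lemma}\label{lem:menus}
The following claims hold.
\begin{enumerate}[label=(\arabic*)]
\item $B(\sigma)=M(\sigma)\cap[\min B(\sigma),\max B(\sigma)]$ for every partial profile $\sigma$.
\item $\mathcal H$ is a hierarchy, and the menu it assigns to any partial profile $\rho$ is $M(\rho)$.
\item Let $\sigma$ be any partial profile, $i\in N_\sigma$, and $c\in M(\sigma-i)\setminus M(\sigma)$, and let $a<b$ be the neighbors of $c$ in $M(\sigma-i)$. Then $\sigma_i$ is indifferent between $a$, $c$, and $b$. Moreover, for every profile $R\supseteq\sigma-i$, these three alternatives are consecutive in $M(R-i)$, and $f(R)=x$ if $R_i$ is strict with peak $x\in\{a,c,b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $B(\sigma)$ belongs to $B(\tau)$ for all $\tau\subseteq\sigma$, so it lies in $M(\sigma)$. Every other alternative between $\min B(\sigma)$ and $\max B(\sigma)$ is skipped by $\sigma$.

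(2) Suppose that $\sigma,\tau\in\mathcal H$ are contained in a profile $R$ and that neither contains the other. Pick $i\in N_\sigma\setminus N_\tau$ and $j\in N_\tau\setminus N_\sigma$. By Lemma~\ref{lem:gap}, voter $i$ can enforce each of at least three alternatives given $\sigma-i$, and so can $j$ given $\tau-j$. Modify $R$ by letting $i$ enforce an alternative $x$ and $j$ an alternative $y\ne x$. The new profile still contains $\sigma-i$ and $\tau-j$, so its outcome is both $x$ and $y$, a contradiction. This proves property (ii), and (iii) follows from the definition of criticality. Finally, an alternative outside $M(\rho)$ is skipped by a minimal $\tau\subseteq\rho$. This $\tau$ belongs to $\mathcal H$, so it is contained in the largest member of $\mathcal H$ inside $\rho$.

(3) Some $\tau\subseteq\sigma$ skips $c$. Since $c\in M(\sigma-i)$, we have $i\in N_\tau$, and $\tau-i$ does not skip $c$. Hence $c\in B(\tau-i)$. Apply Lemma~\ref{lem:gap} to $\tau$, and write $Z=B(\tau-i)\cap[a^*,b^*]$ for the resulting set. For $\rho\in\{\sigma-i,R-i\}$, that lemma gives $Z\subseteq B(\rho)\subseteq B(\tau-i)$. So $M(\rho)\cap[a^*,b^*]=Z$ by (1). Therefore $a$ and $b$ are the neighbors of $c$ in $Z$, and all claims follow from Lemma~\ref{lem:gap}.
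\end{proof}

Applying Lemma~\ref{lem:menus}(3) to a full profile $R$ has two consequences. First, $M(R)=M(R-i)$ if $R_i$ is strict. Second, an edge $(a,b)$ of $M(R)$ on which $R_i$ rises or falls is also an edge of $M(R-i)$. Otherwise, $R_i$ would be indifferent on all edges of $M(R-i)$ between $a$ and $b$. These observations allow us to compare profiles with different menus.

\begin{lemma}\label{lem:compare}
Let $(a,b)$ be an edge of $M(Q)$ with $f(Q)\ge b$, and let $(a',b')$ be an edge of $M(R)$ with $a'<b$. Suppose that, for every voter $i$ with $Q_i\ne R_i$, the relation $Q_i$ falls on $(a,b)$ or the relation $R_i$ rises on $(a',b')$. Then $f(R)\ge b'$.
\end{lemma}

\begin{proof}
Let $Q'$ arise from $Q$ by switching a voter $i$ who falls on $(a,b)$ to $\Lft$. We claim that $(a,b)$ is an edge of $M(Q')$ and that $f(Q')\ge b$. The first part holds because $(a,b)$ is an edge of $M(Q-i)=M(Q')$. If the second part fails, then $f(Q')\le a$, and so $a\in B(Q-i)$ by Lemma~\ref{lem:menus}(1). But $Q_i$ strictly prefers $a$ to $f(Q)$, which contradicts strategyproofness.

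Among the voters with $Q_i\ne R_i$, let $T^-$ contain those for whom $Q_i$ falls on $(a,b)$, and let $T^+$ contain the rest. Let $X$ be the profile in which $T^-$ reports $\Lft$, $T^+$ reports $\Rgt$, and all others report $Q_i=R_i$. Starting from $Q$, first switch $T^-$ and then $T^+$. The claim and Lemma~\ref{lem:basic}(2) give $f(X)\ge b$.

Now suppose that $f(R)<b'$, so that $f(R)\le a'$. Starting from $R$, first switch $T^+$, whose members rise on $(a',b')$, and then $T^-$. The mirror image of the claim and Lemma~\ref{lem:basic}(2) give $f(X)\le a'<b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given Lemma~\ref{lem:suff}, it remains to represent the strategyproof rule $f$. We use the hierarchy of Lemma~\ref{lem:menus}. For $a<b$, take every profile $Q$ such that $(a,b)$ is an edge of $M(Q)$ and $f(Q)\ge b$, and drop the voters who fall on $(a,b)$. Let $\C_{ab}$ be the set of clauses obtained in this way.

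Consider an edge $(a,b)$ of $M(R)$. If $f(R)\ge b$, then $b$ beats $a$ by the clause formed from $R$ itself. If $b$ beats $a$, then $f(R)\ge b$ by Lemma~\ref{lem:compare} with $(a',b')=(a,b)$. So \eqref{eq:edge} holds. This implies (H1) and, since $f(R)\in M(R)$, the formula in Definition~\ref{def:hier}.

For (H2), the required indifference is part of Lemma~\ref{lem:menus}(3). Fix an extension of $\sigma-i$ to all voters but $i$, and let $i$ report strict relations with peaks $a$, $c$, and $b$ in turn. By the same lemma, the outcomes are $a$, $c$, and $b$, and both $(a,c)$ and $(c,b)$ are edges of the menu. By \eqref{eq:edge}, each of the two duels is thus won by either of its alternatives for some report of $i$. By (D), it is then won by whichever alternative she strictly prefers. Hence $i$ controls both duels.

Finally, suppose that all relations in $\D$ are single-plateaued. A relation that rises on $(b,c)$ then rises on $(a,b)$ for all $a<b$. So the inclusions $\C_{bc}\subseteq\C_{ab}$ imply (H1). Conversely, add to each set $\C_{a'b'}$ constructed above the clauses of all $\C_{ab}$ with $b'\le a$. These are valid clauses, because a single-plateaued relation that falls on $(a',b')$ also falls on $(a,b)$. The enlarged sets satisfy the inclusions. By Lemma~\ref{lem:compare}, they still satisfy \eqref{eq:edge}, and (H2) follows as before.
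\end{proof}

\subsection{Proof of Corollary~\ref{cor:group}}\label{app:group}

\begin{proof}
Suppose that some coalition can manipulate, and choose such a coalition $K$ of minimum size. Then $|K|\ge2$. Let $R$ be the true profile, $\sigma$ its restriction to $N\setminus K$, and $y\in B(\sigma)$ an alternative that all members of $K$ strictly prefer to $x=f(R)$. By symmetry, assume that $y<x$. For $i\in K$, put $z_i=\min B(R-i)$.

We first show that $z_i>y$. By strategyproofness, $y\notin B(R-i)$, so otherwise $R-i$ would skip $y$. Add the reports of $K\setminus\{i\}$ to $\sigma$ one at a time, and let $j$ be the voter whose report makes $y$ unattainable. The partial profile reached at this point skips $y$. By Lemma~\ref{lem:gap}, voter $j$ can then enforce $y$ at $R$, which contradicts strategyproofness.

Choose $i\in K$ with maximal $z_i$. Every $j\in K$ weakly prefers $x$ to $z_j$ by strategyproofness. So she falls on $(y,z_j)$ and strictly prefers $y$ to $z_i$. If $i$ switches to $\Lft$, the outcome becomes $z_i$. The set $B(\sigma,i{:}\Lft)$ contains $z_i>y$ and, by Lemma~\ref{lem:basic}(2), an alternative weakly left of $y$. By Lemma~\ref{lem:basic}(3), it contains $y$. Hence $K\setminus\{i\}$ can manipulate at the new profile, contradicting the choice of $K$.
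\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{app:random}

Lotteries over efficient strategyproof rules are strategyproof and ex post efficient, so we only need to prove the converse. Let $F$ be a randomized rule with these two properties. Put $G_k(R)=F(R)([k+1,m])$ and $v_\sigma(X)=\max_{R\supseteq\sigma}F(R)(X)$ for $X\subseteq A$. Switching one voter at a time, starting from a maximizing profile, shows that
\begin{equation}\label{eq:contour}
F(\sigma[\succsim])(X)=v_\sigma(X)\qquad\text{if $X$ is an upper contour set of $\succsim$.}
\end{equation}

We call $\sigma$ \emph{tight at $[a,b]$} if $v_\sigma([a,b])=v_\sigma([1,b])+v_\sigma([a,m])-1$, and \emph{tight} if this holds for all $a\le b$. Every lottery satisfies the corresponding identity. Therefore, if $\sigma$ is tight, an extension of $\sigma$ maximizes the probability of $[a,b]$ if and only if it maximizes the probabilities of both $[1,b]$ and $[a,m]$.

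A \emph{left order} for $[a,b]$ is a relation in $\mathcal P$ that ranks $[a,b]$ first, then the alternatives left of $a$, and then those right of $b$. \emph{Right orders} are defined symmetrically. For a left order $\succ^\ell$, equation \eqref{eq:contour} gives $F(\sigma[\succ^\ell])([a,m])=v_\sigma([a,b])+1-v_\sigma([1,b])$. Consequently,
\begin{equation}\label{eq:tight}
\sigma\text{ is tight at }[a,b]\quad\iff\quad F(\sigma[\succ^\ell])([a,m])=v_\sigma([a,m]).
\end{equation}

\begin{lemma}\label{lem:slope}
Let $\sigma$ be tight. Then $G_k(\sigma[\succsim])$ equals $v_\sigma([k+1,m])$ if $\succsim$ rises on $(k,k+1)$, and it equals $1-v_\sigma([1,k])$ if $\succsim$ falls on $(k,k+1)$.
\end{lemma}

\begin{proof}
If $\succsim$ rises, the alternatives strictly better than $k$ form an upper contour set $[k+1,t]$. By \eqref{eq:contour}, the profile $\sigma[\succsim]$ maximizes its probability. By tightness, it also maximizes the probability of $[k+1,m]$. The other case is symmetric.
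\end{proof}

\begin{lemma}\label{lem:strict}
If $\sigma$ is tight, $j\notin N_\sigma$, and ${\succ}\in\mathcal P$, then $\rho=(\sigma,j{:}\succ)$ is tight.
\end{lemma}

\begin{proof}
Fix $[a,b]$. The peak of $\succ$ is weakly right of $a$ or weakly left of $b$, and by symmetry we assume the former. We may also assume that $a>1$, as tightness is trivial otherwise. The alternatives that $\succ$ ranks above $a-1$ then form an interval $[a,t]$.

Let $\succ^\ell$ be the left order for $[a,b]$ with peak $a$. We claim that $\sigma[\succ^\ell]$ maximizes the probability of $[a,t]$ among the extensions of $\sigma$. If $t\le b$, this follows from \eqref{eq:contour}. If $t>b$, the profile maximizes the probability of $[1,t]$ by \eqref{eq:contour} and that of $[a,m]$ by \eqref{eq:tight}, which gives the claim.

By strategyproofness for voter $j$, the profile $\rho[\succ^\ell]$ also maximizes the probability of $[a,t]$ among the extensions of $\sigma$. Since $\sigma$ is tight, it maximizes the probability of $[a,m]$ among the extensions of $\sigma$, and hence among those of $\rho$. By \eqref{eq:tight}, $\rho$ is tight at $[a,b]$.
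\end{proof}

\begin{lemma}\label{lem:alltight}
Every partial profile is tight.
\end{lemma}

\begin{proof}
We use induction on $|N_\sigma|$. Efficiency gives $v_\emptyset(X)=1$ for all non-empty $X$, so $\emptyset$ is tight. Full profiles are trivially tight. Let $\emptyset\ne N_\sigma\ne N$ and suppose that $\sigma-j$ is tight for every $j\in N_\sigma$. Fix $[a,b]$, and let $\succ^\ell$ and $\succ^r$ be the left and the right order for $[a,b]$ with peak $a$. We will show that $F(\sigma[\succ^\ell])=F(\sigma[\succ^r])$. This suffices by \eqref{eq:tight}, because $[a,m]$ is an upper contour set of $\succ^r$.

Consider a pair $(k,k+1)$ on which $\sigma_j$ rises or falls for some $j\in N_\sigma$. Let $\rho$ arise from $\sigma$ by replacing $\sigma_j$ with $\Rgt$ in the first case and with $\Lft$ in the second. For ${\succ}\in\{\succ^\ell,\succ^r\}$, the partial profile $\sigma[\succ]-j$ arises from $\sigma-j$ by adding strict reports, so it is tight by Lemma~\ref{lem:strict}. Lemma~\ref{lem:slope} thus gives $G_k(\sigma[\succ])=G_k(\rho[\succ])$. Moreover, $\rho$ is tight by Lemma~\ref{lem:strict}, and $\succ^\ell$ and $\succ^r$ agree on $(k,k+1)$. So $G_k(\rho[\succ^\ell])=G_k(\rho[\succ^r])$ by Lemma~\ref{lem:slope}. Together, these equalities give $G_k(\sigma[\succ^\ell])=G_k(\sigma[\succ^r])$.

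Cut $A$ into blocks at all such pairs. We have shown that the two lotteries give each block the same probability. All voters in $N_\sigma$ are indifferent within a block, so at both profiles the element of the block closest to $a$ dominates its other elements. By efficiency, this element receives the whole probability of the block. Hence the lotteries coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $R$ and $R'$ be $i$-variants. By Lemmas~\ref{lem:slope} and~\ref{lem:alltight}, applied to $R-i$, a report that rises on $(k,k+1)$ maximizes $G_k$ among all reports of $i$, and a report that falls minimizes it. So $G_k(R)\le G_k(R')$ whenever $R_i$ falls or $R_i'$ rises on $(k,k+1)$.

For $u\in[0,1)$, define $f_u(R)=1+|\{k\in[1,m-1]\colon G_k(R)>u\}|$. Since $G_k$ is non-increasing in $k$, we have $f_u(R)>k$ if and only if $G_k(R)>u$. Hence $f_u$ is $A$-monotone, and it is a max-min rule by Step~2 in the proof of Theorem~\ref{thm:maxmin}. If $u$ is uniformly distributed, then $f_u(R)$ has distribution $F(R)$. Finally, $f_u(R)=x$ means that $G_x(R)\le u<G_{x-1}(R)$, where $G_0=1$ and $G_m=0$. So $x$ has positive probability under $F(R)$, and $f_u$ is efficient.
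\end{proof}

\end{document}
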